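\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bl}{{\circ}}

\title{Noncrossing Rotations and Isoresidual Monodromy\\ for any Number of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gendron and Tahar (2022) showed that the meromorphic $1$-forms on the sphere with one zero and $p$ poles of given orders form a finite cover of the space of nonresonant residues. They computed its monodromy group when $p=3$. We compute this group for all $p\ge4$ and all orders, by treating the monodromy as a family of rotations of the kind Bodnar (2017) studied on rational noncrossing partitions. The group contains the alternating group on each level set of one explicit invariant, and for $p\geq 7$ it is the wreath product of an alternating group with a cyclic group. We deduce the Galois group of the problem of recovering a polynomial from the multipliers of its fixed points. We also show that for almost all weights the Galois action on weighted plane trees has no block system besides the one found by Kochetkov and Zapponi.
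\end{abstract}

\section{Introduction}

Let $d_1,\dots,d_p$ be positive integers with sum $d$, and consider the forms
\[ \omega=\frac{C\,dz}{(z-y_1)^{d_1}\cdots(z-y_p)^{d_p}} \]
up to affine changes of the variable $z$. The residues of $\omega$ add up to zero. Gendron and Tahar \cite{GT} proved that if we prescribe residues with no other vanishing partial sum, then the number of forms is
\[ N=\frac{(d-2)!}{(d-p)!}. \]
When all poles are simple we get $N=(p-2)!$, a number which has appeared in several subjects. It counts the polynomials of degree $p$ with given multipliers at their fixed points \cite{Fuj,Sug}. It also counts the weighted plane trees with $p$ given generic vertex weights \cite{Koc}, which are the dessins d'enfants studied in \cite{PZ}.

As the residues travel around a loop, the $N$ forms are permuted. These permutations make up the \emph{isoresidual monodromy group} $G$, which is the Galois group of the enumerative problem over $\C$. Gendron and Tahar described generators of $G$ and relations among them, and they identified $G$ for three poles. In that case it is cyclic, alternating or symmetric, apart from one example in which $\symm_5$ acts on six points. To our knowledge, the problem of identifying $G$ for $p\geq4$ has remained open, even for simple poles.

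The group is not always primitive. For an even number of simple poles there is a parity invariant, predicted by Kochetkov for trees of diameter four and established by Zapponi \cite{Zap}. Related invariants separate the components of isoresidual fibers when there are several zeros, as shown by Chen, Gendron, Prado and Tahar \cite{CGPT}. One would like to know whether anything else constrains $G$.

Our approach comes from rational Catalan combinatorics. Building on \cite{ARW,BR}, Bodnar \cite{Bod} used lasers to turn an $a,b$-Dyck path into a noncrossing partition together with its Kreweras complement, with a rank on every block of both. She then studied rotation of such pairs by passing to cyclic sequences. Since the two partitions are on an equal footing, the construction needs no inequality between $a$ and $b$, and in fact it makes sense for arbitrary real ranks. If we read the ranks as residues, the pair describes a form $\omega$ and rotation becomes monodromy. Lasers then encode the forms by cyclic words, on which the rotations act by short local moves.

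This paper determines $G$ for all $p\ge4$ and all $d_1,\dots,d_p$. The known invariants split the $N$ forms into $\ell$ blocks of size $M$, where usually $\ell=1$. We prove that $G$ contains the product $\alt_M^\ell$ of the alternating groups on the blocks, and we find the signs which can occur. In particular $G\cong\alt_M\wr\Z_\ell$ whenever $p\ge7$. The full statement is Theorem \ref{main}. Its proof uses neither a computer nor the classification of finite simple groups.

We proceed as follows. \textbf{Section 2} recalls the isoresidual cover and two facts about permutations. In \textbf{Section 3} we describe its fibers by signed trees, following \cite{GT}, and then use lasers to pass to necklaces. In \textbf{Section 4} we construct $3$-cycles in $G$, one letter at a time. \textbf{Section 5} shows that the orbits of these $3$-cycles are exactly the blocks. In \textbf{Section 6} we compute signs and prove the main theorem. \textbf{Section 7} contains the applications to multipliers and weighted trees, and \textbf{Section 8} lists some questions which remain.

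\section{Background}

\subsection{The Isoresidual Cover}

Let $\mathcal H$ be the space of forms $\omega$ as above, with labeled poles, up to affine changes of $z$. Each has a single zero, of order $d-2$, at infinity. Its residues $\lambda=(\lambda_1,\dots,\lambda_p)$ lie in $V=\{\lambda\in\C^p \mid \sum\lambda_i=0\}$. For a nonempty proper subset $I$ of $[p]=\{1,\dots,p\}$, write $\lambda_I=\sum_{i\in I}\lambda_i$, and define $d_I$ in the same way. Let $V_I=V_{I^c}$ be the hyperplane $\lambda_I=0$, and let $V^\circ$ be the complement of all these hyperplanes.

\begin{theorem}[\cite{GT}]\label{cover}
Let $p\geq3$. Over $V^\circ$, the residue map $\mathcal H\to V$ is an unramified covering of degree $N=(d-2)!/(d-p)!$.
\end{theorem}

We let $G$ be the monodromy group of this covering. We write $\gamma_I\in G$ for the monodromy of a \emph{meridian} of $V_I$, that is, a small loop around a generic point of $V_I$. It is well defined up to conjugacy. The conjugates of the meridians generate $\pi_1(V^\circ)$. More generally, filling some of the hyperplanes back in has the effect of dividing $\pi_1(V^\circ)$ by the normal closure of their meridians.

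\subsection{Three-Cycles}

The \emph{support} $\supp\alpha$ of a permutation $\alpha$ is the set of points it moves. We compose permutations from right to left. A finite group generated by $3$-cycles is the direct product of the alternating groups on its orbits. We will produce $3$-cycles as commutators, a classical method familiar from sliding puzzles \cite{Wil}.

\begin{lemma}\label{comm}
Let $S=\supp\alpha\cap\supp\beta$, and suppose $\alpha S\cap S=\emptyset$. Then $\alpha\beta\alpha^{-1}=t\beta t$, where $t=\prod_{y\in S}(y\ \ \alpha y)$. If also $\beta S\cap S=\emptyset$, then $\alpha\beta\alpha^{-1}\beta^{-1}$ is the product of the disjoint $3$-cycles $(y\ \ \alpha y)(\beta y\ \ \alpha y)$ for $y\in S$.
\end{lemma}
\begin{proof}
The set $\alpha S$ lies in $\supp\alpha\setminus S$, so it misses $\supp\beta$. Thus $\alpha$ and $t$ agree on $\supp\beta$, which gives the first claim. Under the second hypothesis $S$, $\alpha S$ and $\beta S$ are disjoint, and the commutator is $t\cdot\beta t\beta^{-1}$.
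\end{proof}

\section{Construction and Properties of Trees and Necklaces}

\subsection{Signed Trees}

The trees of this subsection and the rule of the next are those of Gendron and Tahar \cite{GT}. We describe them through the classification of polynomial vector fields \cite{DES,BD}, and include proofs to fix conventions.

Take a plane tree with vertex set $[p]$ and attach $2(d_i-1)$ half-edges to the vertex $i$. A \emph{corner} is the angle at a vertex between two consecutive edges or half-edges. A walk around the tree visits each of its $2(d-1)$ corners once. A \emph{signed tree} is such a tree with its corners signed $+$ and $-$ alternately along the walk. The two corners beside one end of an edge then have the same sign, and the two ends have opposite signs. Deleting an edge splits $[p]$ into two sets, which we call its \emph{sides}.

\begin{defn}
Let $x$ be a real vector in $V^\circ$. An \emph{$x$-tree} is a signed tree in which, for every edge, the side $I$ containing the negative end satisfies $x_I>0$.
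\end{defn}

\begin{proposition}\label{trees}
Suppose that $x=\operatorname{Re}\lambda$ lies in $V^\circ$. The forms with residues $\lambda$ are in bijection with the $x$-trees. The tree of a form does not change as $\lambda$ moves, as long as no $x_I$ vanishes.
\end{proposition}
\begin{proof}
Consider the horizontal foliation of $\omega$. A closed leaf, or a leaf joining the zero to itself, would be a simple closed curve with nonzero real period. This period would be $\pm2\pi\sqrt{-1}\,\lambda_I$ for some $I$, contradicting $x_I\neq0$. Hence the $2(d-1)$ horizontal rays at the zero all end at poles. They cut the sphere into strips and half-planes, with the zero appearing once on each boundary line, and there are $2(d_i-1)$ half-planes at the pole $i$ \cite{BD}. Counting angles at the zero shows that there are $p-1$ strips.

Draw an edge along each strip and a half-edge in each half-plane. A small circle around the zero meets every ray, so the graph is connected, and is therefore a tree. Its corners correspond to the rays. Give a corner the sign $+$ if its ray flows into the pole. These signs alternate. If $I$ is the side containing the negative end of an edge, then the segment across the strip between the two copies of the zero is a loop around the poles in $I$. Its period is $2\pi\sqrt{-1}\,\lambda_I$, so the strip has height $2\pi x_I>0$.

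Conversely, an $x$-tree and $\lambda$ specify the strips, the half-planes and the way to glue their boundary rays. Gluing recovers the form, and the result depends continuously on $\lambda$.
\end{proof}

\begin{example}\label{bodnar}
Let $(P,Q)$ be a rational noncrossing pair in the sense of \cite{Bod}, so that $P$ is a noncrossing partition of $[b-1]$ and $Q$ is its Kreweras complement. For each $e\in[b-1]$, join the blocks of $P$ and $Q$ which contain $e$. Give a block of rank $r$ the weight $r-a/b$. For instance, take the pair for $(a,b)=(10,7)$ with
\[ P=\{\{1,2\},\{3,6\},\{4\},\{5\}\},\qquad Q=\{\{1\},\{2,6\},\{3,4,5\}\}, \]
and ranks $2,2,2,2$ and $1,1,0$. We obtain an $x$-tree with seven simple poles, for $x=\frac17(4,4,4,4,-3,-3,-10)$. The values of $7x_I$ on the edges $1,\dots,6$ are $3,1,2,4,4,2$. The numbering of the edges amounts to marking a corner, and rotating $(P,Q)$ moves the mark to the next corner of the same sign.
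\end{example}

\subsection{The Rotation Operators}

\begin{proposition}\label{slide}
Let $\lambda$ move in $V^\circ$ so that $x_I$ changes sign, while no $x_J$ with $J\neq I,I^c$ vanishes. A tree which has no edge with side $I$ is unchanged. In any other tree, delete that edge, leaving a marked corner on each component. Move each mark to a neighboring corner of its component, and rejoin the marks. For one of the two directions of the walk, which we call \emph{forward}, both marks move forward whenever $\lambda_I$ turns counterclockwise.
\end{proposition}

If a component is a vertex with no half-edges, its mark stays put and changes sign.

\begin{proof}
Only a strip with side $I$ can collapse. When it does, a ray on its lower boundary and a ray on its upper boundary merge into a horizontal loop separating $I$ from $I^c$. Just afterwards, each of these two rays misses the zero on the other side. It continues through the adjacent strip or half-plane, and ends at the far end of that region. Thus each end of the edge moves across one edge or half-edge, to a neighboring corner. The half-turn symmetry of the strip exchanges the two moves, so they have the same direction. That direction depends only on which way the segment across the strip is turning.
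\end{proof}

A meridian consists of two such crossings, so $\gamma_I$ rotates the two components simultaneously, each as in Example \ref{bodnar}. For $|I|\geq2$ put
\[ N_I=\frac{(d_I-2)!}{(d_I-|I|)!}. \]
Thus $N_I=1$ if $|I|=2$, $N_I=d_I-2$ if $|I|=3$, and $N_I$ is even if $|I|\ge4$.

\begin{corollary}\label{type}
Apart from fixed points, $\gamma_{\{i\}}$ has $N_{[p]\setminus\{i\}}$ cycles, each of length $d-d_i-1$. If $|I|,|I^c|\ge2$, then apart from fixed points $\gamma_I$ has
\[ \gcd(d_I-1,\,d_{I^c}-1)\,N_IN_{I^c} \quad\text{cycles, each of length}\quad \lcm(d_I-1,\,d_{I^c}-1). \]
\end{corollary}
\begin{proof}
Take $x$ close to a generic real point of $V_I$. The trees which have an edge with side $I$ correspond to pairs of marked components, and $\gamma_I$ moves each mark to the next corner of the same sign. If $|I|\geq2$ there are $N_I$ possible components on $I$, by Theorem \ref{cover} and Proposition \ref{trees}, or directly when $|I|=2$. Each has $d_I-1$ corners of each sign and no symmetry. If $|I|=1$, all choices of a mark of the given sign are equivalent.
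\end{proof}

With four simple poles we get $N=2$ and $G=\Z_2$. \emph{From now on $p\ge4$, and we exclude the case of four simple poles.}

\subsection{Lasers and Necklaces}

If some pole is not simple, number the poles so that $d_p\ge2$, and set $A=[p-1]$ and $k=d_p-1$. If all poles are simple, set $A=[p-2]$ and $k=1$. In both cases $|A|\ge3$ and $k\ge1$. We call the elements of $A$ \emph{letters}.

A \emph{necklace} is a cyclic word containing each letter once, together with $k+\sum_{i\in A}(d_i-1)$ \emph{blanks} $\bl$. It has $d-1$ symbols, and the spaces between them are its \emph{gaps}. Let $\Omega$ be the set of necklaces. We use the same terms for nonempty subsets of $A$, with the same $k$.

Draw a necklace as a periodic path, in which the letter $i$ is a step rising by $d_i-1$ and a blank is a step falling by $1$. From the start of the step $i$, fire a horizontal laser to the next vertex of the path at the same height. The factor covered by this laser is the \emph{span} of $i$. It has the form
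\[ i\,w_1\bl\, w_2\bl\cdots w_{d_i-1}\bl, \]
where each $w_r$ is a concatenation of spans, possibly empty. Two spans are nested or disjoint. Since the path falls by $k$ in each period, exactly $k$ blanks lie in no span. This is the cycle lemma \cite{DM}, and we call those blanks \emph{free}. A letter $i$ is a \emph{leaf} if its span contains no other letter. This happens exactly when the necklace contains the factor
\[ X_i=i\,\bl^{d_i-1}. \]

\begin{lemma}\label{neck}
Suppose $x_1,\dots,x_{p-1}>0$. The $x$-trees are in bijection with $\Omega$, and the positive corners of a tree correspond to the gaps of its necklace.
\end{lemma}
\begin{proof}
Root the tree at $p$. It is an $x$-tree exactly when every edge has its negative end at the child. Walk forward around the tree, and write one symbol on leaving each positive corner. Write $i$ if the walk descends to the child $i$, and write $\bl$ if it crosses a half-edge.

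A vertex $i\ne p$ has $d_i-1$ positive sectors between its half-edges, each holding a list of children. So the subtree at $i$ is written in the form of a span. If $d_p\ge2$, the root has $k$ positive sectors in cyclic order, and these give the free blanks. The lasers recover the tree from the necklace. If all poles are simple, the trees are the stars with center $p$, and we write $\bl$ in place of $p-1$.
\end{proof}

We regard $G$ as a group of permutations of $\Omega$. For $i\in A$ define $T_i$ as follows. If $i$ is a leaf, then $T_i$ exchanges $X_i$ with the symbol after it. Otherwise $T_i$ does nothing. The hyperplane $x_i=0$ is a wall of the region $x_1,\dots,x_{p-1}>0$. By Proposition \ref{slide}, \emph{$T_i$ lies in $G$ and is conjugate to $\gamma_{\{i\}}$.}

For example, let $(d_1,\dots,d_4)=(2,1,3,2)$. The necklace $12\bl3\bl\bl\bl$ has spans $12\bl$, $2$ and $3\bl\bl$. It is fixed by $T_1$, while $T_2$ sends it to $1\bl23\bl\bl\bl$ and $T_3$ sends it to $12\bl\bl3\bl\bl$.

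\begin{defn}
For $I\subseteq A$, an \emph{$I$-cluster} is a concatenation of spans whose set of letters is $I$.
\end{defn}

If a necklace contains an $I$-cluster as a factor, that factor is the union of the spans of the letters in $I$, so it is unique. Inserting a cluster into any gap of a cluster on other letters gives a cluster. Inside a cluster, a letter $z$ is followed by at least $d_z-1$ symbols. Consequently,
\begin{equation}\label{suffix}
\text{a word ending in a cluster containing $z$, followed by one more symbol, does not end in $X_z$.}
\end{equation}

Fix distinct letters $i,j$ and let $n=d_i+d_j$. There are $n$ clusters on $\{i,j\}$. For $0\le t\le d_j$, let $c_t$ be $X_j$ with $X_i$ inserted after $t$ symbols. For $d_j\le t\le n$, let $c_t$ be $X_i$ with $X_j$ inserted after $t-d_j$ symbols. Thus $c_0=c_n=X_iX_j$ and $c_{d_j}=X_jX_i$.

\begin{lemma}\label{R}
The group $G$ contains a conjugate $R_{ij}$ of $\gamma_{\{i,j\}}$ with the following properties.
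\begin{enumerate}
\item Its support consists of the necklaces containing an $\{i,j\}$-cluster other than $X_iX_j$.
\item It moves such a cluster forward past one symbol, replacing $c_t$ by $c_{t-1}$ for $2\le t\le n-1$, and $c_1$ by $c_{n-1}$.
\item The element $S_{ij}=T_iT_jR_{ij}$ moves any $\{i,j\}$-cluster forward past one symbol without changing it.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $x_i$ and $x_j$ much smaller than the other coordinates. Decrease $x_j$ through $0$, with $\lambda_j$ turning counterclockwise. The next wall is $x_i+x_j=0$. Go around it and return the way we came. Call the resulting permutation $R_{ij}$.

At the first crossing, nothing happens unless $j$ is a leaf. If it is, it becomes attached to the vertex which supplies the next symbol. So the new tree has an edge with side $\{i,j\}$ in two situations. Either $i$ is the only descendant of $j$, or $j$ is a leaf which lands on a vertex $i$ with no other children. These are the necklaces containing $c_t$, with $0<t<d_j$ and $d_j\leq t<n$ respectively.

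The loop around the second wall moves this edge to the next positive corner of the large component, which is the next gap. It also moves the edge to the next negative corner of the component on $\{i,j\}$. In forward order, the negative corners at $i$ correspond to $t=n-1,\dots,d_j$, and they are followed by those at $j$, which correspond to $t=d_j-1,\dots,1$. This proves (1) and (2).

The operator $T_i$ sends $c_t$ to $c_{t+1}$ for $0\le t<d_j$ and fixes $c_t$ for $d_j<t<n$. The operator $T_j$ sends $c_t$ to $c_{t+1}$ for $d_j\le t<n$ and fixes $c_t$ for $0<t<d_j$. Hence $T_iT_j$ acts in place by the cycle $(c_1\ c_2\ \cdots\ c_{n-1})$, and it moves $c_0$ forward past one symbol. This gives (3).
\end{proof}

\section{Local Permutations}

A permutation of the set of $I$-clusters acts on $\Omega$ by replacing the $I$-cluster of a necklace, if it has one. We call the result a \emph{local permutation} on $I$. A local $3$-cycle is usually a product of many disjoint $3$-cycles. However, an $A$-cluster $c$ occurs in just one necklace, namely $c\,\bl^k$, so a local $3$-cycle on $A$ is a true $3$-cycle. Our plan is to find a local $3$-cycle on three letters and then enlarge its set of letters.

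\begin{lemma}\label{adj}
Let $|I|\ge2$, $j\in I$ and $z\in A\setminus I$. A necklace containing an $I$-cluster $c$ lies in the support of $R_{zj}$ if and only if $c$ ends in $X_j$ and is followed by $X_z$.
\end{lemma}
\begin{proof}
Suppose the necklace contains a $\{j,z\}$-cluster other than $X_zX_j$. The span of $j$ lies in both clusters, so it is $X_j$. The span of $z$ contains no letter of $I\setminus\{j\}$, and it lies in no span of a letter of $I$. So it is disjoint from the spans of the letters of $I\setminus\{j\}$.

If the span of $z$ contained $j$, it would contain the symbols on both sides of $X_j$. Neither of these could belong to $c$, which is impossible since $|I|\ge2$. Thus $z$ is a leaf, and the $\{j,z\}$-cluster is $X_jX_z$. Since $c$ contains $X_j$ but not $z$, it ends in $X_j$. The converse follows from Lemma \ref{R}.
\end{proof}

\begin{lemma}\label{base}
Let $h,i,j$ be distinct letters. Then $G$ contains a local $3$-cycle on $\{h,i,j\}$, two of whose clusters are $u=X_hX_iX_j$ and the cluster $u'$ obtained from $u$ by applying $R_{ji}^{-1}$. The cluster $u'$ does not end in $X_j$.
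\end{lemma}
\begin{proof}
Let $\alpha=R_{ji}^{-1}$ and $\beta=R_{ih}$. By Lemma \ref{adj} with $I=\{h,i\}$, the intersection $S$ of their supports consists of the necklaces containing $u$.

On such a necklace, $\alpha$ moves the $\{i,j\}$-cluster back past the last symbol of $X_h$. This replaces $u$ by an $\{h,i,j\}$-cluster $u'$, which does not end in $X_j$ by \eqref{suffix}. Similarly $\beta$ moves the $\{h,i\}$-cluster forward past the letter $j$. This replaces $u$ by an $\{h,i,j\}$-cluster $u''$ beginning with $j$. Hence $\alpha S$ and $\beta S$ are disjoint from $S$. By Lemma \ref{comm}, the commutator of $\alpha$ and $\beta$ is a local $3$-cycle on $u,u',u''$.
\end{proof}

When all three poles are simple, these clusters are $hij$, $ijh$ and $jhi$.

\begin{lemma}\label{extend}
Suppose $G$ contains a local $3$-cycle $\sigma$ on $I$, with clusters $u_1,u_2,u_3$. Suppose that for some $j\in I$, exactly one or two of them end in $X_j$. Let $z\in A\setminus I$. Then $G$ contains a local $3$-cycle on $I\cup\{z\}$ with clusters $u_1X_z$, $u_2X_z$ and $v$, where $v$ does not end in $X_z$.
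\end{lemma}
\begin{proof}
Let $\tau=R_{zj}^{-1}$. By Lemma \ref{adj}, the set $S=\supp\tau\cap\supp\sigma$ consists of the necklaces containing $u_rX_z$ for some $u_r$ ending in $X_j$. For such an $r$, the operator $\tau$ moves the $\{j,z\}$-cluster back past a symbol of $u_r$. So it replaces $u_rX_z$ by an $(I\cup\{z\})$-cluster $v_r$, which does not end in $X_z$ by \eqref{suffix}. Therefore $\tau S\cap S=\emptyset$, and $\sigma$ fixes the necklaces containing a $v_r$. By Lemma \ref{comm},
\[ \sigma':=\tau\sigma\tau^{-1}=t\sigma t, \]
where $t$ is the local involution exchanging each such $u_rX_z$ with $v_r$.

Let $E$ consist of $u_1X_z,u_2X_z,u_3X_z$ and the one or two clusters $v_r$. Let $\Omega_E$ be the set of necklaces containing a cluster from $E$. Both $\sigma$ and $\sigma'$ preserve $\Omega_E$, and they agree outside it. On $\Omega_E$ they act through two $3$-cycles of $E$ which generate the alternating group on $E$.

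The normal closure of $\sigma'\sigma^{-1}$ in $\langle\sigma,\sigma'\rangle$ thus acts trivially outside $\Omega_E$, and on $\Omega_E$ it acts through a normal subgroup of that alternating group. If $|E|=5$, this subgroup is nontrivial. If $|E|=4$, it contains a $3$-cycle, because $\sigma'\sigma^{-1}$ induces one. In either case it is the whole alternating group. So $G$ contains every even local permutation of $E$, and we may take $v$ to be any $v_r$.
\end{proof}

Let $H$ be the subgroup of $G$ generated by all the $3$-cycles in $G$. It is normal. We write $y\approx y'$ if $y$ and $y'$ lie in the same $H$-orbit.

\begin{proposition}\label{three}
For any distinct letters $i,j$, there is a necklace $y\in\supp R_{ij}$ with $y\approx R_{ij}y$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{base} with $i$ and $j$ interchanged and any third letter $h$. Then apply Lemma \ref{extend} to the remaining letters in turn. Its conclusion supplies its hypothesis for the next letter, since exactly two of the three new clusters end in $X_z$. We reach a $3$-cycle in $G$ which moves both $uw\,\bl^k$ and $u'w\,\bl^k$, where $w$ is the concatenation of the remaining words $X_z$. The operator $R_{ij}$ takes the second of these necklaces to the first.
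\end{proof}

\section{Blocks}

Let $s$ be the number of simple poles, and define
\[ \ell=\begin{cases}
\gcd\{d_j \mid d_j>1\} & \text{if } s=2,\\
2 & \text{if $s\geq4$ is even and every $d_j>1$ is even,}\\
1 & \text{otherwise.}\end{cases} \]
Put $M=N/\ell$. The two special families are the analogues, for one zero, of those in \cite{CGPT}.

At a simple pole the residue is $\lambda_i=C\prod_{j\ne i}(y_i-y_j)^{-d_j}$. If $s=2$, number the simple poles $1$ and $2$, and set
\[ \varphi=\prod_{j\ge3}\left(\frac{y_2-y_j}{y_1-y_j}\right)^{d_j/\ell},\qquad F=-\lambda_1/\lambda_2. \]
In the second family, number the simple poles $1,\dots,s$, and set
\[ \varphi=C^{s/2}\prod_{i<j\le s}(y_i-y_j)^{-1}\prod_{i\le s<j}(y_i-y_j)^{-d_j/2},\qquad F=(-1)^{s/2}\lambda_1\cdots\lambda_s. \]
Otherwise set $\varphi=F=1$. Scaling the $y_i$ by $t$ scales $C$ by $t^{d-1}$, so in every case $\varphi$ is a function on $\mathcal H$. It satisfies $\varphi^\ell=F$.

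We call the level sets of $\varphi$ in a fiber \emph{blocks}. A loop along which $F$ has winding number $w$ multiplies $\varphi$ by $e^{2\pi\sqrt{-1}\,w/\ell}$. For $\ell>1$, this number is $\pm1$ for the meridian of $\lambda_i=0$ when $i$ is simple, and it is $0$ for all other meridians. So there are $\ell$ blocks of size $M$, and $G$ permutes them through a cyclic group of order $\ell$. Note that $M\ge d-3\geq2$. The next three lemmas will show that the blocks are the $H$-orbits.

\begin{lemma}\label{trans}
The operators $T_i$ act transitively on the necklaces on any set of at least two letters.
\end{lemma}
\begin{proof}
A power of $T_i$ moves a leaf $i$ to any gap of the rest of the necklace. This does not change how the other letters are nested. If some letter lies in the span of another, then so does some leaf, and we move that leaf to just before a free blank. Repeating this, we reach a necklace in which every letter is a leaf. Now move the letters, in increasing order, to just before one chosen free blank. The result does not depend on where we started.
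\end{proof}

\begin{lemma}\label{transport}
Any two necklaces in $\supp R_{ij}$ are connected by steps $y\leftrightarrow gy$ inside $\supp R_{ij}$, where $g$ is $R_{ij}$, $S_{ij}$ or some $T_z$ with $z\ne i,j$, and where $gR_{ij}y=R_{ij}gy$ at each step.
\end{lemma}
\begin{proof}
A necklace in the support is given by three things: the necklace $\kappa$ left after deleting the cluster, a gap of $\kappa$, and one of $c_1,\dots,c_{n-1}$. By Lemma \ref{R}, the operators $R_{ij}$ and $S_{ij}$ commute on the support, and they connect all necklaces with the same $\kappa$. If $|A|=3$, there is only one $\kappa$.

Suppose $|A|\ge4$. By Lemma \ref{trans} it is enough to connect $\kappa$ with $T_z\kappa$, where $z$ is a leaf of $\kappa$. Let $\xi$ be the symbol following $X_z$. Outside $X_z$, the necklace $\kappa$ has another letter and a free blank, so it has a symbol $\xi'$ outside the factor $X_z\xi$. Form $y$ by placing $c_1$ just before $\xi'$. Then $R_{ij}$ and $T_z$ change disjoint factors of $y$, so $T_zR_{ij}y=R_{ij}T_zy$. Deleting the cluster from $T_zy$ leaves $T_z\kappa$.
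\end{proof}

\begin{lemma}\label{abelian}
The operators $R_{ij}$ act trivially on the set $\Omega/H$ of $H$-orbits, and the operators $T_i$ commute on it.
\end{lemma}
\begin{proof}
Since $H$ is normal, the property $y\approx R_{ij}y$ is preserved by each step in Lemma \ref{transport}. By Proposition \ref{three} it holds on all of $\supp R_{ij}$. This proves the first claim. For the second, we compare $T_iT_jy$ with $T_jT_iy$.

\textbf{Case 1:} $y$ contains an $\{i,j\}$-cluster. Then $T_iT_jy\approx S_{ij}y=S_{ji}y\approx T_jT_iy$, by the first claim and Lemma \ref{R}.

\textbf{Case 2:} There is no such cluster, and $i$ and $j$ are both leaves. Then $X_i$ and $X_j$ are not adjacent. The two operators change disjoint factors, so $T_iT_jy=T_jT_iy$.

\textbf{Case 3:} There is no such cluster, and one of the letters, say $j$, is not a leaf. Then the span of $j$ contains a letter other than $i$ and $j$, and the same is true in $T_iy$. So $T_j$ fixes both $y$ and $T_iy$, and again $T_iT_jy=T_jT_iy$.
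\end{proof}

\begin{theorem}\label{alt}
The $H$-orbits are the blocks. In particular, $G$ contains the product $H=\alt_M^\ell$ of the alternating groups on the blocks.
\end{theorem}
\begin{proof}
Since $M\geq2$, a $3$-cycle in $G$ preserves each block. So it suffices to show that $|\Omega/H|\le\ell$.

By Lemmas \ref{trans} and \ref{abelian}, the $T_i$ generate a transitive abelian group $\Gamma$ of permutations of $\Omega/H$. Such a group acts freely. Thus $|\Omega/H|=|\Gamma|$, and any product of the $T_i$ which fixes some necklace is trivial in $\Gamma$. Write $\Gamma$ additively, and let $t_i$ be the image of $T_i$. We have four relations.
\begin{enumerate}
\item $t_i=0$ if $d_i\ge2$, because $T_i$ fixes a necklace in which $i$ is followed by a letter.
\item $d_jt_i+d_it_j=0$ for $i\neq j$, because $T_j^{d_i}T_i^{d_j}$ fixes a necklace containing $X_iX_j$.
\item $\sum_{i\in A} t_i=0$, because $T_1T_2\cdots T_{|A|}$ fixes the necklace $X_1X_2\cdots X_{|A|}\,\bl^k$.
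\item $(d-1-d_i)t_i=0$, because $T_i^{d-1-d_i}$ is the identity.
\end{enumerate}

Let $s'$ be the number of letters with $d_i=1$. If $s'\le1$, then $\Gamma=0$ by (1) and (3). Suppose $s'\ge2$. By (1) and (2), $\Gamma$ is generated by $t=t_i$ for any one of these letters, and $d_jt=0$ for every letter $j$ with $d_j\geq2$. Since $d-1=k+\sum_{j\in A}d_j$, relation (4) now reads $(k+s'-1)t=0$.

If $s'=2$, then $s=2$ and $k+1=d_p$. So the order of $t$ divides every $d_j>1$, and hence divides $\ell$.

If $s'\ge3$, then (2) shows that $2t=0$ and that $t_i=t$ for all $s'$ letters. By (3) we get $s't=0$, and then $(k+1)t=0$. So $t=0$ unless $s'$, $k+1$ and all $d_j\geq 2$ with $j\in A$ are even. In that event $\ell=2$. This includes the case where all poles are simple, for which $s'=p-2$ and $k+1=2$.
\end{proof}

\section{The Monodromy Group}

Let $G_0$ be the subgroup of $G$ preserving every block, so that $G/G_0\cong\Z_\ell$. The \emph{sign vector} of an element of $G_0$ lists its signs on the $\ell$ blocks. These vectors form a subgroup $K$ of $\{\pm1\}^\ell$. By Theorem \ref{alt}, $G_0$ consists of all block-preserving permutations whose sign vector lies in $K$. If $\ell>1$, then $G$ is generated by $G_0$ and $T_i$ for any simple pole $i\in A$. So it remains to find $K$.

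\begin{lemma}\label{parity}
The group $G$ contains an odd permutation if and only if either $p\le5$ and $d$ is odd, or $p=4$ and some $d_i$ is odd.
\end{lemma}
\begin{proof}
We read off the signs of the meridians from Corollary \ref{type}. For $p\ge5$, the element $\gamma_{\{i\}}$ has an even number of cycles of equal length, so it is even. For $p=4$, it is odd exactly when $d-d_i$ is odd.

If $|I|,|I^c|\ge2$, then $\gamma_I$ is odd exactly when $d$ and $N_IN_{I^c}$ are both odd. Suppose $d$ is odd. For $p=4$ every such $I$ works. For $p=5$ we may take a pair $I$ with $d_I$ even. For $p\geq6$ we would need two triples with $d_I$ and $d_{I^c}$ both odd, which is impossible.
\end{proof}

Call the hyperplane $V_I$ \emph{simple} if $I$ or $I^c$ consists of a single simple pole. Call it \emph{special} if $s=2$ and $I$ or $I^c$ is the pair of simple poles. Call it \emph{ordinary} otherwise.

\begin{lemma}\label{spread}
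Suppose $\ell>1$. If $V_I$ is special, then the support of $\gamma_I$ lies in one block. If $V_I$ is ordinary, then $\gamma_I$ has the same cycle type on every block.
\end{lemma}
\begin{proof}
In the special case we may take $\gamma_I=R_{12}$. The operators $R_{12}$, $S_{12}$ and $T_z$ for $z\neq1,2$ come from loops along which $F$ has winding number $0$. They preserve the blocks, so the claim follows from Lemma \ref{transport}.

Now let $V_I$ be ordinary. For simple poles $i$, the coordinates $\lambda_i$ do not vanish identically on $V_I$. Two of them are proportional on $V_I$ only if those two poles make up $I$ or $I^c$. For $s=2$ this does not occur. For $s\ge4$ we have $p\ge5$, so it occurs for at most one pair. Hence $F$ has a simple zero along some hyperplane of $V_I$.

Choose a small loop in $V_I$ around a generic point of that hyperplane, and push it slightly off $V_I$. The resulting loop commutes with a meridian of $V_I$, since both lie on a torus in $V^\circ$. It has winding number $\pm1$, so it permutes the blocks transitively.
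\end{proof}

\begin{lemma}\label{gens}
Suppose $\ell>1$. Then $K$ is generated by the sign vectors of the following elements and their conjugates:
\begin{enumerate}
\item $\gamma_I$, for $V_I$ ordinary or special;
\item $\gamma_{\{i\}}^\ell$ for a simple pole $i$, which has $N/(d-2)$ cycles of length $(d-2)/\ell$ on each block;
\item for each pair of simple poles, an element of $G_0$ all of whose cycles have length $d-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_1\subseteq G_0$ be the normal closure of the elements in (1). Then $G/G_1$ is a quotient of the fundamental group of the complement of the simple hyperplanes. These are either independent or, when $s=p$, in general position in a space of dimension at least $4$. So that fundamental group is abelian \cite{Hat}.

Let $g_i$ be the image of $\gamma_{\{i\}}$ in $G/G_1$, for $i$ simple. By the winding numbers of $F$, the group $G_0/G_1$ is generated by the $g_i^\ell$ and the $g_ig_j$. The cycle type in (2) follows from Corollary \ref{type}, since $\gamma_{\{i\}}$ has no fixed points and permutes the blocks cyclically.

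Given two simple poles $i$ and $j$, we may number the poles so that both are letters. Then $S_{ij}$ has image $g_ig_j$. It advances both letters by one gap along the necklace formed by the other $d-3$ symbols, keeping their order if they share a gap. So all its cycles have length $d-3$.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge4$ and $(d_1,\dots,d_p)\ne(1,1,1,1)$. The monodromy group $G$ permutes $\ell$ blocks of size $M=N/\ell$ through a cyclic group of order $\ell$. Its subgroup preserving every block consists of all block-preserving permutations with sign vector in $K$, where $K$ is as follows.
\begin{enumerate}
\item If $p\le5$ and $d$ is odd, then $K=\{\pm1\}^\ell$ and $G\cong\symm_M\wr\Z_\ell$.
\item If $d$ is even and one of the following holds, then $K=\{\pm(1,\dots,1)\}$:
\begin{itemize}
\item $p=4$ and some $d_i$ is odd;
\item $p=5$ and $\ell$ is even;
\item $p=6$, $\ell$ is even, and either $s\ge4$ or $d_j/\ell$ is even for some $d_j>1$.
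\end{itemize}
\item In all other cases, and in particular whenever $p\ge7$, the group $K$ is trivial and $G\cong\alt_M\wr\Z_\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first find $K$.

\textbf{Case 1:} $\ell$ is odd. Then $G$ contains an odd permutation if and only if $G_0$ does. If $\ell=1$, Lemma \ref{parity} finishes the computation.

If $\ell>1$, then $s=2$. By the proof of Lemma \ref{parity}, the special meridian is odd exactly when $p\le5$ and $d$ is odd. If it is odd, its sign vector has a single entry $-1$ by Lemma \ref{spread}, and its conjugates show that $K=\{\pm1\}^\ell$. If it is even, its sign vector is trivial, and all the other generators in Lemma \ref{gens} have constant sign vectors. Since $\ell$ is odd, $K$ then contains $-(1,\dots,1)$ exactly when $G$ contains an odd permutation. By Lemma \ref{parity} this happens exactly when $p=4$.

\textbf{Case 2:} $\ell$ is even. Then $d$ is even. The elements in Lemma \ref{gens}(3) have odd order. So do the $\gamma_I$ with $d_I$ even, by Corollary \ref{type}, and these include the special meridian and the $\gamma_{\{j\}}$ with $d_j>1$. All these elements have trivial sign vector. The remaining generators have constant sign vectors, so $K\subseteq\{\pm(1,\dots,1)\}$.

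For $p\ge5$ the number $N/(d-2)$ is even, so the elements in Lemma \ref{gens}(2) also have trivial sign vector. This leaves the $\gamma_I$ with $|I|,|I^c|\geq2$ and with $d_I,d_{I^c}$ odd. Here $\ell$ divides both $d_I-1$ and $d_{I^c}-1$. On each block, $\gamma_I$ has
\[ \frac{\gcd(d_I-1,\,d_{I^c}-1)}{\ell}\,N_IN_{I^c} \]
cycles of the same even length. This number is odd exactly when $|I|,|I^c|\le3$ and the first factor is odd. In particular, $K$ is trivial for $p\ge7$.

Suppose $p\le6$. If $s\geq4$, then $p\ge5$, and we let $I$ consist of three simple poles. The first factor is then $1$. If $s=2$ and $p\le5$, we take $I=\{1,j\}$ with $d_j/\ell$ odd, and the first factor is odd. If $s=2$ and $p=6$, we must split the four numbers $d_j/\ell$ into two pairs, at least one of which has odd sum. These numbers are not all even, so this is possible exactly when one of them is even.

It remains to identify $G$ in (1) and (3). Choose $g\in G$ generating $G/G_0$. The restriction of $g^\ell$ to one block, extended by the identity, lies in $G_0$. Multiplying $g$ by the inverse of this element, we may assume $g^\ell=1$. Identifying the blocks by means of $g$ now exhibits $G$ as a wreath product.
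\end{proof}

\begin{example}
For orders $(2,2,2,2)$ the group is $\alt_{30}$, and for $(3,1,1,1)$ it is $\symm_{12}$. For $(1,1,3,6)$ we have $N=72$ and $\ell=3$, and the group is $\symm_{24}\wr\Z_3$. For $(1,1,2,2)$ there are two blocks of size $6$, and $G_0$ consists of the pairs in $\symm_6\times\symm_6$ with equal signs.
\end{example}

\section{Multipliers and Weighted Trees}

Let $f$ be a polynomial of degree $p$ with distinct labeled fixed points, and let $\mu_1,\dots,\mu_p$ be the values of $f'$ there. The form $dz/(z-f(z))$ has simple poles with residues $1/(1-\mu_i)$. This identifies the affine conjugacy classes of such polynomials with the space $\mathcal H$ for $p$ simple poles. So a generic list of multipliers satisfying $\sum1/(1-\mu_i)=0$ comes from $(p-2)!$ classes, as in \cite{Fuj,Sug}. Theorem \ref{main} gives the Galois group.

\begin{corollary}\label{mult}
The Galois group over $\C$ of the problem of recovering a polynomial of degree $p\geq5$ from the list of multipliers of its fixed points is
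\[ \begin{cases}
\symm_6 & \text{if } p=5,\\
\text{a subgroup of index $2$ in } \symm_{12}\wr\Z_2 & \text{if } p=6,\\
\alt_{(p-2)!} & \text{if $p\geq7$ is odd,}\\
\alt_{(p-2)!/2}\wr\Z_2 & \text{if $p\ge8$ is even.}
\end{cases} \]
In particular, the problem cannot be solved by radicals.
\end{corollary}

Now let the residues be distinct integers $n_1,\dots,n_p$ forming a point of $V^\circ$, with all poles still simple. Then $\omega$ is the logarithmic derivative of the Belyi function $\prod(z-y_i)^{n_i}$. The $(p-2)!$ points of the fiber are the weighted plane trees of \cite{PZ} whose vertex weights are the positive $n_i$ in one color and the absolute values of the negative $n_i$ in the other. When only one $n_i$ is negative, they correspond to the trees of diameter four in \cite{Zap}.

\begin{corollary}\label{dessins}
Fix $p\ge5$. For all such $(n_1,\dots,n_p)$ outside a set of density zero in $V\cap\Z^p$, the $(p-2)!$ weighted trees form one Galois orbit, and the Galois group acting on them contains the group in Corollary \ref{mult}. If $p$ is odd, the field of moduli of each tree has no proper subfield except $\Q$. If $p$ is even, it has exactly one other, namely $\Q\bigl(\sqrt{(-1)^{p/2}n_1\cdots n_p}\,\bigr)$.
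\end{corollary}
\begin{proof}
The residue map is defined over $\Q$, and its Galois group over $\Q$ contains $G$. By Hilbert's irreducibility theorem, the Galois group of the fiber over a rational point equals this group outside a thin set. The integer points of a thin set have density zero \cite[Chapter 3]{Ser}. Since the $n_i$ are distinct, the field of moduli of a tree is the field of definition of the corresponding point of the fiber.

Subfields correspond to invariant partitions of the fiber, and every such partition is $G$-invariant. For odd $p$, the group $\alt_N$ is primitive. For even $p$, the stabilizer of a point in $\alt_M\times\alt_M$ is transitive on the rest of its block, and also on the other block. So the only nontrivial invariant partition is the one into the two blocks. It corresponds to the subfield $\Q(\varphi)$, and $\varphi^2=(-1)^{p/2}n_1\cdots n_p$.
\end{proof}

\section{Future Work}

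Corollary \ref{dessins} leaves the exceptional weights undetermined. It would be interesting to know whether any family of them, apart from those with $F$ a square, splits the trees into several orbits. The weights $r-a/b$ of Example \ref{bodnar} usually have repetitions. They lie on subspaces of $V$ where the cover has extra symmetries, so Theorem \ref{main} does not give the Galois action on rational noncrossing pairs of a fixed type. One could also restrict the cover to the hyperplanes $V_I$, whose fibers are counted in \cite{Sug,CP}. In both settings the rotation rule still applies, and the difficulty is to find enough loops inside the subspace to replace the operators $T_i$ and $R_{ij}$.

\begin{thebibliography}{99}

\bibitem{ARW} D. Armstrong, B. Rhoades and N. Williams, Rational associahedra and noncrossing partitions, \emph{Electron. J. Combin.} 20 (2013).

\bibitem{Bod} M. Bodnar, Rational noncrossing partitions for all coprime pairs, arXiv:1701.07198 (2017).

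\bibitem{BR} M. Bodnar and B. Rhoades, Cyclic sieving and rational Catalan theory, \emph{Electron. J. Combin.} 23 (2016).

\bibitem{BD} B. Branner and K. Dias, Classification of complex polynomial vector fields in one complex variable, \emph{J. Difference Equ. Appl.} 16 (2010).

\bibitem{CGPT} D. Chen, Q. Gendron, M. Prado and G. Tahar, Isoresidual curves, preprint (2024).

\bibitem{CP} D. Chen and M. Prado, Counting differentials with fixed residues, preprint (2023).

\bibitem{DES} A. Douady, F. Estrada and P. Sentenac, Champs de vecteurs polynomiaux sur $\C$, preprint (2005).

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements, \emph{Duke Math. J.} 14 (1947).

\bibitem{Fuj} M. Fujimura, The moduli space of rational maps and surjectivity of multiplier representation, \emph{Comput. Methods Funct. Theory} 7 (2007).

\bibitem{GT} Q. Gendron and G. Tahar, Isoresidual fibration and resonance arrangements, \emph{Lett. Math. Phys.} 112 (2022).

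\bibitem{Hat} A. Hattori, Topology of $\C^n$ minus a finite number of affine hyperplanes in general position, \emph{J. Fac. Sci. Univ. Tokyo} 22 (1975).

\bibitem{Koc} Yu. Kochetkov, Enumeration of one class of plane weighted trees, \emph{J. Math. Sci.} 209 (2015).

\bibitem{PZ} F. Pakovich and A. Zvonkin, Minimum degree of the difference of two polynomials over $\Q$, and weighted plane trees, \emph{Selecta Math.} 20 (2014).

\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{Sug} T. Sugiyama, The moduli space of polynomial maps and their fixed-point multipliers, \emph{Adv. Math.} 322 (2017).

\bibitem{Wil} R. M. Wilson, Graph puzzles, homotopy, and the alternating group, \emph{J. Combin. Theory Ser. B} 16 (1974).

\bibitem{Zap} L. Zapponi, Fleurs, arbres et cellules: un invariant galoisien pour une famille d'arbres, \emph{Compositio Math.} 122 (2000).

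\end{thebibliography}

\end{document}
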